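\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\subs}[1]{\medskip\centerline{\bf #1}\nobreak\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf Necessary and sufficient conditions for exactness of the WKB method}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A converse of the known exactness results for the WKB method is proved.
Spherically symmetric problems are considered with an arbitrary smooth
potential, centrifugal function, and $l$-independent Langer-like term. It is
shown that the leading-order quantization condition is accurate to all orders
in $\hbar$ near a circular orbit if and {\em only if} the radial equation has
hypergeometric form there and the Langer-like term takes a uniquely determined
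value. In flat space, the vanishing of the $\hbar^2$ error alone leaves only the
Coulomb and oscillator potentials, up to a constant and an inverse-square term.
On the sphere and in hyperbolic space exactly three families remain.

\medskip\noindent PACS number(s): 03.65.Ge, 03.65.Sq
\end{abstract}

\sect{1. Introduction}

The leading-order WKB quantization condition is an asymptotic formula, and yet
for some potentials it gives every bound state exactly. The Coulomb field and
the isotropic oscillator are the oldest radial examples. In both, the factor
$l(l+1)$ has first to be replaced by $(l+\frac12)^2$ \cite{Lang}.

The list of such cases has grown steadily. Bailey, and Rosenzweig and Krieger
\cite{Ros}, found Langer-like terms for several other potentials, and Barclay
\cite{Bar} unified their examples by summing the WKB series. Gangopadhyaya,
Bougie, and Rasinariu \cite{GBR} gave one correction that works for all
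conventional shape-invariant potentials. The Kepler and oscillator problems in
spaces of constant curvature were treated in Ref.~\cite{Red}. Nasuda \cite{Nas}
obtained exact conditions of supersymmetric (SWKB) type for potentials of the
Natanzon class \cite{Nat}.

Sergeenko \cite{Ser} approached the question from three dimensions. He derived
the value $(l+\frac12)^2\hbar^2$ from the angular WKB condition and concluded
that the resulting radial rule is exact for all solvable spherically symmetric
potentials. The word ``solvable'' was not defined there, and the Morse and
Hulth\'en potentials were offered as examples.

All these results give sufficient conditions. Necessity has been discussed
mainly for the SWKB rule \cite{BM}, whose exactness is conjectured in
Ref.~\cite{Nas} to be equivalent to solvability in classical orthogonal
polynomials. The quantum Bertrand theorem of Ref.~\cite{Gur} starts from a
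requirement of exact solvability and does not concern the WKB rule. The error of
the ordinary radial rule has been computed for particular potentials, most
recently for power laws \cite{VT}. We know of no determination of all the radial
problems for which that rule is exact.

In this work we obtain such a classification. We assume neither solvability nor
shape invariance nor analyticity, and we leave the Langer-like term arbitrary.
The hypergeometric equation then emerges as a consequence of exactness. This
gives the assertion of Ref.~\cite{Ser} a precise meaning and turns it into an
equivalence. It also shows that the Morse and Hulth\'en potentials in flat space
lie outside the exact class.

Two ideas are borrowed. As in the usual proof of Bertrand's theorem, we expand
about circular orbits. As in the semiclassical inverse problem \cite{CdV2}, we
extract information from the first quantum correction to the action. The new
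step is to regard the squared radial momenta, for all energies and angular
momenta at once, as solutions of one third-order linear equation. In the
Laguerre--Forsyth normal form of that equation \cite{Wil}, the vanishing of the
correction becomes an overdetermined system that can be solved completely.

\sect{2. WKB condition for the radial equation and its error}

Let a particle move in a potential $V(r)$ in a space with the metric
$dr^2+f(r)^2d\Omega^2$. Flat space corresponds to $f=r$. For the wave function
$f^{-1}\psi(r)Y_{lm}$, the Schr\"odinger equation becomes
\begin{equation}\label{rad}
\hbar^2\psi''=(Q+\hbar^2P)\psi,\qquad Q=v+\lambda^2u-Ew,\qquad
\lambda=\hbar\left(l+\tfrac12\right),
\end{equation}
where
\begin{equation}\label{uvw}
u=\frac1{f^2},\qquad v=2mV,\qquad w=2m,\qquad P=\frac{f''}f-\frac1{4f^2}.
\end{equation}
Until Sec.~4, however, $u,v,w,P$ may be any real $C^\infty$ functions on an open
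interval, with $w>0$. A bound state is a solution that is recessive at both ends
(the Friedrichs boundary condition).

The rule to be tested is
\begin{equation}\label{rule}
\int_{r_1}^{r_2}\sqrt{-Q-\hbar^2\Lambda}\;dr=\pi\hbar\left(n+\tfrac12\right),
\qquad n=0,1,2,\dots,
\end{equation}
where $r_1,r_2$ are the turning points. The Langer-like term $\Lambda(r)$ is any
smooth function independent of $E$, $l$, and $\hbar$. The rule of
Refs.~\cite{Lang,Ser} is the case $f=r$, $\Lambda=0$.

A change of variable $z=z(r)$, with $\psi(r)=|z'|^{-1/2}\tilde\psi(z)$, preserves
the form of Eqs.~(\ref{rad}) and (\ref{rule}). Under this Liouville
transformation,
\begin{equation}\label{liou}
Q(r)=z'^2\tilde Q(z),\qquad P(r)=z'^2\tilde P(z)-\tfrac12\{z,r\},\qquad
\{z,r\}=\frac{z'''}{z'}-\frac32\left(\frac{z''}{z'}\right)^2,
\end{equation}
and $u,v,w,\Lambda$ transform like $Q$. We omit the tildes from now on.

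We call $(r_*,E_*,\lambda_*)$, $\lambda_*>0$, a {\em regular circular orbit} if:
\begin{itemize}
\item[(i)] the corresponding function $Q_*$ vanishes at $r_*$, is positive
elsewhere, and has $Q_*''(r_*)>0$;
\item[(ii)] $(u/w)'\ne0$ at $r_*$, which for (\ref{uvw}) means $f'(r_*)\neq0$;
\item[(iii)] for some $\delta>0$, one has $Q+\hbar^2P\ge\delta w$ outside a fixed
compact interval, for all $(E,\lambda)$ near $(E_*,\lambda_*)$ and all small
$\hbar$.
\end{itemize}
Thus the orbit lies at the nondegenerate absolute minimum of an effective
potential.

Fix $\lambda$ near $\lambda_*$ and a compact interval of energies near $E_*$ and
above the bottom of the well. Let $l\to\infty$ with $\hbar=\lambda/(l+\frac12)$.
We say that the rule is {\em accurate through $\hbar^M$} near the orbit if, for
every such choice, the roots $E$ of Eq.~(\ref{rule}) in the interval lie within
$o(\hbar^M)$ of the true spectrum. In the problem (\ref{uvw}), $\hbar$ and $m$
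enter only through $\hbar^2/m$. A rule that is exact for all masses, as in the
examples of Sec.~1, is therefore accurate through every order.

We use the following known form of the quantization condition \cite{Dun,HR}. For
a smooth single well with two simple turning points, the eigenvalues in a
compact energy interval coincide, up to $O(\hbar^\infty)$, with the roots of
\begin{equation}\label{all}
S_0[Q]+\sum_{j\ge1}\hbar^{2j}S_{2j}[Q,P]=\pi\hbar\left(n+\tfrac12\right).
\end{equation}
The series is asymptotic, uniformly in smooth auxiliary parameters. Its
coefficients are Dunham's integrals. They depend only on $Q$ and $P$ near the
well and are invariant under (\ref{liou}). The first two are
\begin{equation}\label{S2}
S_0=\int(-Q)^{1/2}dr,\qquad
S_2=\frac1{48}\int Q''(-Q)^{-3/2}dr-\frac12\int P(-Q)^{-1/2}dr.
\end{equation}
By (iii) and Agmon's estimate \cite{DS}, the ends of the interval affect these
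eigenvalues only by exponentially small amounts. Here and below, integrals run
between the turning points and are defined by analytic continuation in the
exponent. They may be integrated by parts without boundary terms.

Apply Eq.~(\ref{all}) to the pair $Q+\hbar^2\Lambda$, $P-\Lambda$, which defines
the same equation (\ref{rad}). The leading term is then the left-hand side of
(\ref{rule}), and the omitted part is
\begin{equation}\label{Delta}
\sum_{j\ge1}\hbar^{2j}S_{2j}[Q+\hbar^2\Lambda,P-\Lambda]\sim
\sum_{j\ge1}\hbar^{2j}\Delta_{2j}(E,\lambda),\qquad \Delta_2=S_2[Q,P-\Lambda].
\end{equation}
If $\Delta_{2k}$ is the first coefficient that is not identically zero, then
\begin{equation}\label{err}
E^{\rm exact}-E^{\rm WKB}=-\hbar^{2k}\,\frac{\Delta_{2k}}{\partial S_0/\partial E}
+O(\hbar^{2k+2}),\qquad \frac{\partial S_0}{\partial E}>0 .
\end{equation}
The level spacing is of order $\hbar$, so this is the distance to the nearest
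eigenvalue, and the levels become dense as $\hbar\to0$. Hence the rule is
accurate through $\hbar^{2k}$ if and only if $\Delta_2,\dots,\Delta_{2k}$ vanish
identically near the orbit.

We shall also need the expansion of such integrals for a narrow well. Let
$y=y_2-\epsilon y_0$, where $y_2=t^2+O(t^3)$ and $y_0=1+O(t)$ are smooth. For
smooth $g$ and $j=0,1,2,\dots$, as $\epsilon\to+0$,
\begin{equation}\label{res}
\int g\,(-y)^{-j-1/2}dt\sim(-1)^j\pi\Res_{t=0}\;g\,y^{-j-1/2}.
\end{equation}
On the right, one first expands in powers of $\epsilon$, with
$y_2^{1/2}=t+\dots$, and then replaces all functions by their Taylor series. To
prove this, take $(y_2/y_0)^{1/2}$ as the new variable $t$, which reduces both
sides to the case $y=t^2-\epsilon$. For $j=0$ the integral is then
$\int_0^\pi g(\sqrt\epsilon\cos\vartheta)\,d\vartheta$. Its expansion is
$\pi\sum_k g_{2k}\epsilon^k(\frac12)_k/k!$, where $g_i$ are the Taylor
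coefficients of $g$, and this is the stated residue. Differentiation in
$\epsilon$ gives the other values of $j$.

\sect{3. Radial equations with an exact WKB condition}

For a nonvanishing function $\sigma(z)$ put
\begin{equation}\label{Ps}
P_\sigma=\frac{3\sigma\sigma''-2\sigma'^2}{8\sigma^2}.
\end{equation}
In what follows, ``cubic'' and ``quadratic'' mean real polynomials of degree at
most three and two. A cubic of lower degree is considered to vanish at
$z=\infty$. The sign of a quadratic at $\infty$ is that of its $z^2$ coefficient.
If $\sigma$ is a cubic and $q$ a quadratic, the equation
\begin{equation}\label{hyp}
\hbar^2\psi''=\left(\frac q{\sigma^2}+\hbar^2P_\sigma\right)\psi
\end{equation}
is the normal form of the hypergeometric equation or of one of its confluent
limits. Our result is the following.

\medskip\noindent{\bf Theorem.} {\em Let Eq.~(\ref{rad}) have a regular circular
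orbit at $r_*$.

(a) The rule (\ref{rule}) is accurate through $\hbar^2$ near this orbit if and
only if there is a coordinate $z$ near $r_*$ in which
\begin{equation}\label{class}
u=\frac{q_u}{\sigma^2},\qquad v=\frac{q_v}{\sigma^2},\qquad
w=\frac{q_w}{\sigma^2},\qquad \Lambda=P-P_\sigma,
\end{equation}
where $\sigma$ is a cubic and $q_u,q_v,q_w$ are quadratics.

(b) It is accurate through $\hbar^6$ if and only if, in addition,
$\sigma^2\Lambda$ is a quadratic. Equation~(\ref{rad}) then has the form
(\ref{hyp}) with $q=\sigma^2(Q+\hbar^2\Lambda)$, and the rule is accurate through
every order.

(c) Suppose that the conditions of (b) hold on the whole interval, and that $z$
maps it onto an arc of the projective line between consecutive zeros of
$\sigma$. Then, for every $\hbar$ and $l$, the rule gives exactly the eigenvalues
in the range of $E$ where $q$ is positive at both ends.}

\medskip
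Part (c) is essentially known \cite{Ros,Bar,GBR,Nat}, and we prove it first
because it is needed for the rest. The new content is the necessity in (a) and
(b).

\subs{A. Sufficiency}

The form (\ref{hyp}) is preserved by fractional linear maps of $z$. Indeed, $q$
and $\sigma$ transform as binary forms, and the numerator in (\ref{Ps}) is
proportional to the Hessian of the cubic $\sigma$. According to the zeros of
$\sigma$, we are left with four cases. For $q=Az^2+Bz+C$, the action
$S_0=\int\sqrt{-q}\,dz/\sigma$ is found by residues:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\sigma&\mbox{arc}&S_0/\pi\\ \hline
1&(-\infty,\infty)&(B^2-4AC)/(8A^{3/2})\\[2pt]
z&(0,\infty)&-B/(2\sqrt A)-\sqrt C\\[2pt]
z(1-z)&(0,1)&\sqrt A-\sqrt{q(0)}-\sqrt{q(1)}\\[2pt]
1+z^2&(-\infty,\infty)&{\rm Re}\sqrt{-q(i)}-\sqrt A
\end{array}
\end{equation}
All square roots have nonnegative real part. Denote the last column by
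$\hbar\nu$. When $q$ is positive at the ends, $\nu$ is real and positive precisely
when $q$ has two simple zeros on the arc. We must show that a bound state exists
if and only if $\nu=n+\frac12$.

Put $\alpha_0=\sqrt{q(0)}/\hbar$, $\alpha_1=\sqrt{q(1)}/\hbar$, and
$\alpha_\infty=\sqrt A/\hbar$. In the first three cases the solutions recessive
at the left end are, respectively,
\begin{gather*}
D_{\nu-1/2}\left(-\sqrt{2\alpha_\infty}\,\left(z+\tfrac B{2A}\right)\right),\\
z^{1/2+\alpha_0}e^{-\alpha_\infty z}\,
{}_1F_1\left(\tfrac12-\nu;1+2\alpha_0;2\alpha_\infty z\right),\\
z^{1/2+\alpha_0}(1-z)^{1/2+\alpha_1}\,
{}_2F_1\left(\tfrac12-\nu,\tfrac12+\alpha_0+\alpha_1+\alpha_\infty;
1+2\alpha_0;z\right).
\end{gather*}
By the standard connection formulas, the dominant solution at the right end
enters each of them with a nonzero multiple of $1/\Gamma(\frac12-\nu)$. This
gives the required condition.

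In the fourth case the exponents at $i$ and $-i$ are $\frac12\pm\alpha$ and
$\frac12\pm\bar\alpha$, where $\alpha=\sqrt{-q(i)}/(2\hbar)$. The recessive
behavior at infinity is $z^{1/2-\alpha_\infty}$. Continue a bound state along the
real axis and back along a large semicircle in either half-plane. It returns to
a multiple of itself, so it is an eigenvector of the monodromy about both $i$ and
$-i$. It therefore equals
$(z-i)^{1/2\pm\alpha}(z+i)^{1/2\pm\bar\alpha}$ times a polynomial of some degree
$n$, and
$$n+1\pm\alpha\pm\bar\alpha=\tfrac12-\alpha_\infty .$$
The real part of this relation forces both signs to be negative, so that
$\nu=n+\frac12$. Conversely, let $\nu=n+\frac12$. The differential operator acting
on the polynomial factor is triangular on $1,z,\dots,z^n$, and its last diagonal
entry is zero. Its kernel gives a bound state. This proves (c).

Now let $q$ be any quadratic with two simple zeros on the arc, positive at the
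ends. Apply Eq.~(\ref{err}) to the model problem with
$Q=[q-E(1+z^2)]/\sigma^2$, $P=P_\sigma$, $\Lambda=0$, and $E$ near zero. The bound
in (iii) holds because $\sigma^2P_\sigma$ is a quadratic. The rule is exact for
this model, and hence
\begin{equation}\label{van}
S_{2j}[q/\sigma^2,P_\sigma]=0,\qquad j\ge1 .
\end{equation}
Since the $S_{2j}$ depend only on the neighborhood of the well, Eqs.~(\ref{Delta})
and (\ref{van}) prove sufficiency in (a) and (b).

\subs{B. Normal form of the first correction}

We turn to necessity. Consider the linear space spanned by $u,v,w$, or
equivalently by $u,w,Q_*$. At $r_*$ the Wronskian of the latter basis equals
$(uw'-u'w)Q_*''$, which is nonzero by (i) and (ii). Divide all members of the
space by the cube root of the absolute value of the Wronskian. The quotients $Y$
are the solutions of a third-order equation without a second derivative, which
can be written as
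$$Y'''+4\mu Y'+2\mu'Y=\rho Y$$
with smooth $\mu$ and $\rho$. Let $z$, with $z'>0$, be a ratio of two solutions of
$\chi''+\mu\chi=0$, and put $y=z'Y$. The left-hand side becomes
$z'^2d^3y/dz^3$. This is the Laguerre--Forsyth reduction \cite{Wil}. In the
coordinate $z$ our space therefore consists of the functions
\begin{equation}\label{LF}
Q=\frac y{\sigma^2},\qquad y'''=R\,y,
\end{equation}
for certain smooth functions $\sigma(z)>0$ and $R(z)$. For the rest of this
section primes denote $d/dz$. We have to show that $R=0$, $\sigma''''=0$, and
$\Lambda=P-P_\sigma$.

Integration by parts in (\ref{S2}) gives
$S_2[Q,P]=-\frac12\int(\Phi'^2+P\Phi^2)\,dz$, where
$\Phi=(-Q)^{-1/4}=\sigma^{1/2}(-y)^{-1/4}$. Further integrations by parts give
\begin{align*}
\int\Phi'^2dz&=\frac1{16}\int\sigma y'^2(-y)^{-5/2}dz
+\int\left(\frac{\sigma'^2}{4\sigma}-\frac{\sigma''}2\right)(-y)^{-1/2}dz,\\
\frac1{16}\int\sigma y'^2(-y)^{-5/2}dz&=-\frac1{24}\int\sigma y''(-y)^{-3/2}dz
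+\frac1{12}\int\sigma''(-y)^{-1/2}dz .
\end{align*}
Collecting terms, we obtain
\begin{equation}\label{key}
\Delta_2=\frac1{48}\int\frac{\sigma y''-\sigma''y}{(-y)^{3/2}}\,dz
-\frac12\int\frac{\sigma\,(P-\Lambda-P_\sigma)}{(-y)^{1/2}}\,dz .
\end{equation}
The differential equation for $y$ has not been used in this identity.

Assume that $\Delta_2=0$ near the orbit. The expression (\ref{key}) is homogeneous
in $y$. As $E$ and $\lambda^2$ vary, the positive multiples of $\sigma^2Q$ fill a
neighborhood of $\sigma^2Q_*$ in the solution space of (\ref{LF}). Take any point
$z_1$ near the orbit and put $t=z-z_1$. Let
$$y_2=t^2(1+a),\qquad y_0=1+b,\qquad a=O(t),\quad b=O(t^3),$$
be the solutions of (\ref{LF}) with these initial data. Then (\ref{key}) vanishes
for $y=y_2-\epsilon y_0$ and all small $\epsilon>0$. We shall use only the
coefficients of $\epsilon^0,\dots,\epsilon^3$.

\subs{C. Expansion about the circular orbits}

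Let $R_i,\sigma_i,a_i,b_i$ be the Taylor coefficients in $t$. Equation (\ref{LF})
gives $a_1=a_2=0$ and
\begin{gather*}
a_3=\frac{R_0}{60},\quad a_4=\frac{R_1}{120},\quad a_5=\frac{R_2}{210},\qquad
b_3=\frac{R_0}6,\quad b_4=\frac{R_1}{24},\quad b_5=\frac{R_2}{60},\\
a_6=\frac{R_3+\frac1{60}R_0^2}{336},\quad
a_7=\frac{R_4+\frac1{40}R_0R_1}{504},\quad
a_8=\frac{R_5+\frac3{140}R_0R_2+\frac1{120}R_1^2}{720},\\
b_6=\frac{R_3+\frac16R_0^2}{120},\quad
b_7=\frac{R_4+\frac5{24}R_0R_1}{210},\quad
b_8=\frac{R_5+\frac{11}{60}R_0R_2+\frac1{24}R_1^2}{336}.
\end{gather*}
By (\ref{res}), the coefficient of $\epsilon^k$ in the first integral of
(\ref{key}) is $-\pi J_k(\frac12)_k/k!$, where
$$
J_k=\Res_{t=0}\;y_0^k\,y_2^{-k-1/2}
\left[\sigma\left((2k+1)\frac{y_2''}{y_2}-2k\frac{y_0''}{y_0}\right)-\sigma''\right].
$$
Put $p=k+\frac12$, $N_j=4k+2-j(j-1)$, $\hat a=\sum i(i+3)a_it^i$, and
$\hat b=\sum i(i-1)b_it^i$. Then $J_k$ is the coefficient of $t^{2k+2}$ in
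$\sum_j\sigma_jt^jT_j$, where
$$
T_j=\frac{(1+b)^k}{(1+a)^p}
\left[N_j+\frac{2p\,\hat a}{1+a}-\frac{2k\,\hat b}{1+b}\right].
$$
Since $a$ and $b$ are $O(t^3)$, only their linear and quadratic terms contribute
for $k\le3$:
\begin{align*}
T_j={}&N_j+\sum_i\Big\{p\,[2i(i+3)-N_j]\,a_i-k\,[2i(i-1)-N_j]\,b_i\Big\}t^i\\
&+N_j\left[\tfrac12k(k-1)b^2-kp\,ab+\tfrac12p(p+1)a^2\right]\\
&+2p\,\hat a\,[kb-(p+1)a]-2k\,\hat b\,[(k-1)b-pa]+O(t^9).
\end{align*}

For $k=0$ we have $N_2=0$, so $J_0=0$. The $\epsilon^0$ term of (\ref{key}) is thus
the value of $-\frac\pi2\sigma(P-\Lambda-P_\sigma)$ at $z_1$. As $z_1$ is arbitrary,
\begin{equation}\label{Lam}
\Lambda=P-P_\sigma .
\end{equation}
In particular, at most one Langer-like term can remove the $\hbar^2$ error.

The second integral in (\ref{key}) now drops out, and $J_1=J_2=J_3=0$. The
expansion of $T_j$ gives
\begin{align*}
J_1={}&-6\sigma_4+(45a_3-6b_3)\sigma_1+(75a_4-18b_4)\sigma_0,\\
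J_2={}&-20\sigma_6+(80a_3-16b_3)\sigma_3+(120a_4-32b_4)\sigma_2
+(175a_5-60b_5)\sigma_1\\
&+\left(245a_6-100b_6+\tfrac{61}{960}R_0^2\right)\sigma_0,\\
J_3={}&-42\sigma_8+(147a_3-54b_3)\sigma_5+(189a_4-66b_4)\sigma_4
+(252a_5-96b_5)\sigma_3\\
&+\left(336a_6-144b_6-\tfrac{13}{160}R_0^2\right)\sigma_2
+\left(441a_7-210b_7+\tfrac{57}{1600}R_0R_1\right)\sigma_1\\
&+\left(567a_8-294b_8+\tfrac7{100}R_0R_2+\tfrac{191}{19200}R_1^2\right)\sigma_0 .
\end{align*}
The products of the $R_i$ written explicitly come from the quadratic part of
$T_j$. Inserting $a_i,b_i$ and passing to derivatives at $z_1$, we find
\begin{align*}
-8J_1={}&2\sigma^{(4)}+2R\sigma'+R'\sigma,\\
-288J_2={}&8\sigma^{(6)}+64R\sigma'''+48R'\sigma''+24R''\sigma'+5R'''\sigma
+\tfrac{91}5R^2\sigma,\\
-9600J_3={}&10\sigma^{(8)}+524R\sigma^{(5)}+470R'\sigma^{(4)}+320R''\sigma'''
+160R'''\sigma''+50R^{(4)}\sigma'\\
&+7R^{(5)}\sigma+1270R^2\sigma''+1448RR'\sigma'
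+\left(\tfrac{383}2R'^2+353RR''\right)\sigma .
\end{align*}
These expressions simplify in terms of
\begin{equation}\label{F}
\begin{split}
F_1&=2\sigma^{(4)}+2R\sigma'+R'\sigma,\\
F_2&=56R\sigma'''+28R'\sigma''+8R''\sigma'+R'''\sigma+\tfrac{91}5R^2\sigma,\\
F_3&=126R^2\sigma''+84RR'\sigma'+(7R'^2+12RR'')\sigma .
\end{split}
\end{equation}
Namely,
\begin{gather*}
-8J_1=F_1,\qquad -288J_2=4F_1''+F_2,\\
-9600J_3=5F_1^{(4)}+2F_2''+201RF_1'+\tfrac{145}2R'F_1+\tfrac{33}5F_3 .
\end{gather*}
The $J_k$ vanish at every point $z_1$ near the orbit. Hence $F_1=F_2=F_3=0$ there.

\subs{D. Solution of the three equations}

Suppose that $R\ne0$ on some interval. Reversing the direction of $z$ if
necessary, we may take $R>0$. Put
$$R=\varphi^3,\qquad \sigma=\varphi^{-3/2}s,\qquad d\tau=\varphi\,dz,$$
and let a dot denote $d/d\tau$. Introduce
$$\gamma=\dot\varphi/\varphi,\qquad \kappa=-\tfrac12\dot\gamma-\tfrac14\gamma^2,
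\qquad s_2=\ddot s+3\kappa s,\qquad s_3=\dot s_2+4\kappa\dot s .$$
Repeated use of $(\varphi^jZ)'=\varphi^{j+1}(\dot Z+j\gamma Z)$ gives
\begin{gather*}
\sigma'=\varphi^{-1/2}\left(\dot s-\tfrac32\gamma s\right),\qquad
\sigma''=\varphi^{1/2}\left(s_2-2\gamma\dot s+\tfrac32\gamma^2s\right),\\
\sigma'''=\varphi^{3/2}\left(s_3-\tfrac32\gamma s_2+\tfrac32\gamma^2\dot s
-\tfrac34\gamma^3s\right),\qquad
\sigma^{(4)}=\varphi^{5/2}(\dot s_3+3\kappa s_2),\\
R'=3\varphi^4\gamma,\qquad R''=\varphi^5\left(\tfrac{21}2\gamma^2-6\kappa\right),
\qquad R'''=\varphi^6(42\gamma^3-72\gamma\kappa-6\dot\kappa).
\end{gather*}
On substitution into (\ref{F}), all terms containing $\gamma$ explicitly cancel.
This reflects the fractional linear freedom in the choice of $z$ and is an
independent check of the coefficients. The equations become
\begin{align}
\dot s_3+3\kappa s_2+\dot s&=0,\label{e1}\\
56s_3-48\kappa\dot s-6\dot\kappa s+\tfrac{91}5s&=0,\label{e2}\\
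7\ddot s+17\kappa s&=0.\label{e3}
\end{align}

Set $\kappa=-7h$ and $\theta=\dot s/s$. Equation (\ref{e3}) gives
$$\dot\theta=17h-\theta^2,\qquad s_2=-4hs,\qquad s_3=-4(\dot h+8h\theta)s .$$
Equation (\ref{e2}) then reads $-182(\dot h+8h\theta)+\frac{91}5=0$, that is,
\begin{equation}\label{tenth}
\dot h+8h\theta=\tfrac1{10}.
\end{equation}
Thus $s_3=-\frac25s$, and Eq.~(\ref{e1}) reduces to $\theta=-140h^2$.
Differentiating this relation and using (\ref{tenth}), we get
$\dot\theta=-28h-16\theta^2$. Comparison of the two expressions for $\dot\theta$
yields $\theta^2=-3h$.

It follows that $19600h^4+3h=0$, so the continuous functions $h$ and $\theta$ are
constant. But then $0=\dot\theta=17h-\theta^2=20h$, and $h=0$ contradicts
(\ref{tenth}).

Consequently $R$ vanishes identically. The solutions of (\ref{LF}) are the
quadratics, and $F_1=0$ says that $\sigma$ is a cubic. Together with (\ref{Lam}),
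this proves (a).

\subs{E. The orders $\hbar^4$ and $\hbar^6$}

Assume (\ref{class}), with $\sigma$ in one of the four forms (\ref{table}), and put
$g=\sigma^2\Lambda$. By (\ref{Delta}) and (\ref{van}), $\Delta_4$ is the derivative
at $\eta=0$ of $S_2[(y+\eta g)/\sigma^2,P_\sigma]$, where $y=\sigma^2Q$. From
(\ref{key}),
$$
48\Delta_4=\int\left(\sigma g''+\tfrac12\sigma''g\right)(-y)^{-3/2}dz
+\frac32\int y''\sigma g\,(-y)^{-5/2}dz .
$$
Suppose that $\Delta_4=0$. By homogeneity we may take $y=t^2-\epsilon$. According
to (\ref{res}), the coefficients of $\epsilon^0$ and $\epsilon^1$ give
$$
9\sigma_0g_4+3\sigma_1g_3=0,\qquad
25\sigma_0g_6+15\sigma_1g_5+8\sigma_2g_4+4\sigma_3g_3=0 .
$$
For $G=g'''$ these are the equations
$$
3\sigma G'+4\sigma'G=0,\qquad
5\sigma G'''+18\sigma'G''+24\sigma''G'+16\sigma'''G=0 .
$$
The first gives $G=6c\,\sigma^{-4/3}$ with a constant $c$. The second then becomes
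$$c\,(4\sigma'^3-9\sigma\sigma'\sigma''+9\sigma^2\sigma''')=0 .$$
The polynomial in parentheses is nonzero at any simple zero of $\sigma$, real or
complex. Hence $c=0$ in the last three cases of (\ref{table}).

There remains $\sigma=1$, where $P_\sigma=0$ and $g$ is $ct^3$ plus a quadratic. At
every quadratic $y$, the first variation of each $S_{2j}$, $j\geq1$, in any cubic
direction is zero. For quadratic directions this follows from (\ref{van}). For
$t^3$, with $t$ measured from the vertex of $y$, it follows from the symmetry
$t\to-t$. Thus $\Delta_6$ is half the second variation of $S_2$ in the direction
$g$, and the quadratic part of $g$ does not contribute to it. For
$y=t^2-\epsilon$, Eqs.~(\ref{S2}) and (\ref{res}) give
$$
\lim_{\epsilon\to0}\Delta_6=-\frac\pi{48}\left(\frac{15}4-9\right)c^2
=\frac{7\pi}{64}\,c^2 .
$$
So $\Delta_6=0$ forces $c=0$ here too. In all cases $g$ is a quadratic, and the
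proof of the theorem is complete.

\sect{4. The exactness criterion in examples}

\subs{A. Flat space and spaces of constant curvature}

Let $f'^2=1-Kf^2$ and $f(0)=0$, so that the curvature is $K$ and
$P=-K-1/(4f^2)$. We show that {\em the rule (\ref{rule}) is accurate through
$\hbar^2$ near a regular circular orbit if and only if $V$ and $\Lambda$ are given
there by one of the following rows}:
\begin{equation}\label{curv}
\begin{array}{c|c|c|c}
V&\Lambda&z&\sigma\\ \hline
c_0+c_1/f^2+c_2f'/f&-K&f'/f&z^2+K\\[2pt]
c_0+c_1/f^2+c_2f^2/f'^2&-K+K/(4f'^2)&f^2&2z(1-Kz)\\[2pt]
c_0+c_1/f^2+c_2f'/f^2\quad(K\ne0)&-K&f'&1-z^2
\end{array}
\end{equation}

Take $2m=1$ and assume (\ref{class}). Then $X=f^2=q_w/q_u$ is a rational function
of $z$ of degree one or two. For every constant $c$ we have the identity of
rational quadratic differentials
\begin{equation}\label{pull}
(q_u+cq_w)\frac{dz^2}{\sigma^2}=\left(\frac1{f^2}+c\right)dr^2
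=\frac{(1+cX)\,dX^2}{4X^2(1-KX)} .
\end{equation}
If the degree is one, we may take $z=X$. Then $q_u$ has degree at most one and
$\sigma^2=4z^2(1-Kz)q_u$. Hence $q_u\propto1-Kz$, and $V=q_v/q_w$ is given by the
second row.

If the degree is two, $q_u$ and $q_w$ have no common zero on the Riemann sphere.
At any given point and for generic $c$, the left-hand side of (\ref{pull})
therefore has even and nonpositive order. Order $k$ in the variable $X$ becomes
order $2k+2$ in $z$ over a branch point and stays $k$ elsewhere. So both branch
points of $X(z)$ are poles of the right-hand side, and every pole of odd order is
a branch point.

For $K=0$ the only poles are $0$ and $\infty$, and we may take $z=1/r$. For
$K\ne0$ there are double poles at $0$ and $\infty$ and a simple pole at $1/K$. The
branch points are then $\{0,1/K\}$ or $\{\infty,1/K\}$. Up to a fractional linear
map, this means $z=f'/f$ or $z=f'$. Correspondingly $X=1/(z^2+K)$ or
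$X=(1-z^2)/K$, and $V=q_v/q_w$ is given by the first or the third row.

Conversely, substitution shows that $\sigma^2u$, $\sigma^2v$, and $\sigma^2w$ are
quadratics in the variable $z$ in each row. The Schwarzian derivatives
$\{z,r\}$ are
$$2K,\qquad 2K-\frac3{2f^2f'^2},\qquad \frac K2-\frac3{2f^2}.$$
By (\ref{liou}), $P_\sigma$ in the variable $r$ equals $-1/(4f^2)$,
$-1/(4f^2f'^2)$, and $-1/(4f^2)$, respectively. Equation (\ref{Lam}) then gives the
second column of (\ref{curv}).

In each row $\sigma^2\Lambda$ is also a quadratic in $z$, and $z$ runs between
consecutive zeros of $\sigma$. (On the sphere the second row refers to a
hemisphere.) Part (c) of the theorem therefore applies. For $K\neq0$ the first two
rows contain the curved Kepler and oscillator problems of Ref.~\cite{Red}, and
the third is of P\"oschl--Teller type.

For $K=0$ we obtain, by analytic continuation, the following statement. {\em Let
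$V(r)$ be real analytic for $r>0$ and have a regular circular orbit. Some
Langer-like term makes the error of the WKB levels near that orbit $o(\hbar^2)$ if
and only if
\begin{equation}\label{flat}
V=c_0+\frac{c_1}{r^2}+\frac{c_2}r\qquad\mbox{or}\qquad
V=c_0+\frac{c_1}{r^2}+c_2r^2 .
\end{equation}
Near the orbit that term is necessarily the usual replacement
$l(l+1)\to(l+\frac12)^2$. With this replacement the rule is exact whenever
$\lambda^2+2mc_1>0$.} If $V$ is only smooth, (\ref{flat}) holds near every regular
circular orbit at which the error is $o(\hbar^2)$.

\subs{B. The Morse potential,
$V(r)=V_0[e^{-2\alpha(r/r_0-1)}-2e^{-\alpha(r/r_0-1)}]$}

This potential has a unique nondegenerate minimum, which lies below its limit at
infinity. For small $\lambda_*>0$ it therefore has a regular circular orbit near
$r_0$. It is not of the form (\ref{flat}). Hence in flat space the error of
(\ref{rule}) has a nonzero $\hbar^2$ term, whatever $\Lambda$ is chosen.

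There is no conflict with the known exactness for the Morse oscillator on the
line. In that problem $Q$ lies in the span of $1$, $e^{-x}$, and $e^{-2x}$, which
has the form (\ref{class}) with $z=e^{-x}$ and $\sigma=z$. The centrifugal function
$1/r^2$ destroys this structure.

\subs{C. The Hulth\'en potential, $V(r)=-V_0/(e^{r/r_0}-1)$}

Here $r^3V'(r)$ rises from zero to a single maximum and then decreases to zero.
For small $\lambda_*$ the effective potential thus has one minimum, which is
negative and nondegenerate. Again there is a regular circular orbit, and no
Langer-like term makes the rule exact in flat space.

The spectrum given for this potential in Ref.~\cite{Ser} is
\begin{equation}\label{hul}
E=-\frac1{8mr_0^2}\left(\frac{2mV_0r_0^2}N-N\right)^2,\qquad N=\hbar(n+l+1).
\end{equation}
It belongs to a different problem. Replace $l(l+1)/r^2$ by $l(l+1)/f^2$ with
$f=2r_0\sinh(r/2r_0)$, as in the Greene--Aldrich approximation \cite{GA}. Up to a
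shift of the energy, this is the first row of (\ref{curv}) in hyperbolic space.
With $z=1-e^{-r/r_0}$ it takes the form (\ref{hyp}), where
$$\sigma=z(1-z),\qquad q=\lambda^2(1-z)-2mr_0^2\,[V_0z(1-z)+Ez^2].$$
The third line of (\ref{table}) gives
$r_0\sqrt{2m}\,(\sqrt{V_0-E}-\sqrt{-E})=N$. For $N^2<2mV_0r_0^2$ this is
(\ref{hul}).

Since $1/f^2<1/r^2$ everywhere, the min--max principle shows that every true
Hulth\'en level with $l\ge1$ lies strictly above the value (\ref{hul}). The contour
deformation in Ref.~\cite{Ser} takes account only of $r=0$ and $r=\infty$. It omits
the other complex singularities of the momentum, such as those at
$r=2\pi ikr_0$, $k=\pm1,\pm2,\dots$

\sect{5. Generalizations and discussion}

The proof used only the linear dependence of $Q$ on two parameters. It applies
without change in $d\geq2$ dimensions, where $\lambda=\hbar(l+d/2-1)$. In flat
space one again has $P=-1/(4r^2)$, so the list (\ref{flat}) is the same in every
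dimension.

The parameter $\lambda^2$ may also be replaced by a real coupling constant $\beta$.
Consider a one-dimensional family with $2m=1$ and the potential
$v(x)+\beta u(x)+\hbar^2P(x)$, under conditions (i)--(iii). By part (b), a
$\beta$-independent Langer-like term can make the rule accurate to all orders if
and only if, near the bottom of the well, the potential has the form
$$
\frac{q_v+\beta q_u+\hbar^2q_\Lambda}{q_w}
+\hbar^2\left[z'^2P_\sigma(z)-\tfrac12\{z,x\}\right],\qquad
z'^2=\frac{\sigma^2}{q_w},
$$
where $q_\Lambda$ is one more quadratic. These are Natanzon's potentials
\cite{Nat}, including the confluent ones and the extension due to Milson
\cite{Mil}. That class was constructed by starting from the hypergeometric
equation. Here it is characterized by a property of the spectrum. Among such
families, exactness results like that of Ref.~\cite{GBR} cannot be extended beyond
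this class.

The proof also shows how exactness can fail. The first nonzero term of the error
is of order $\hbar^2$, $\hbar^4$, or $\hbar^6$, or else there is none. The order
$\hbar^6$ occurs only when $\sigma$ has a triple zero and, in the coordinate with
$\sigma=1$, the term $\Lambda$ is a polynomial of degree exactly three. The
oscillator $x^2+\beta x$ perturbed near its minimum by $\hbar^2x^3$, with
$\Lambda=x^3$ there, is an example. So $\hbar^6$ in part (b) cannot be replaced by
$\hbar^4$.

The necessity statements concern families of problems. They do not exclude a
coincidence of levels at one value of the mass or at one value of $l$; the
$s$ states in (\ref{hul}) illustrate the latter. Nor do they cover corrections
that depend arbitrarily on $E$ and $l$, which could be fitted to any spectrum.
The conjecture of Ref.~\cite{Nas} concerns the SWKB rule for individual states.
Our theorem is an analog of it for the ordinary rule and does not settle it.

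\sect{6. Conclusion}

Earlier work showed that the leading-order WKB condition, suitably corrected, is
exact for various solvable potentials. We have proved the converse for radial
equations with arbitrary smooth coefficients. If the $\hbar^2$ error vanishes near
a regular circular orbit, then in a suitable variable the squared classical
momentum is a quadratic divided by the square of a cubic, and the Langer-like term
is fixed by Eq.~(\ref{Lam}). If the error vanishes through $\hbar^6$, the wave
equation itself is hypergeometric there, and the error vanishes to all orders.

The statement that the WKB method is exact for solvable spherically symmetric
potentials thus becomes an equivalence, provided that ``solvable'' means
reducible to Eq.~(\ref{hyp}) by one change of variable for all $E$ and $l$. In
flat space this class consists of the two families (\ref{flat}). On the sphere and
in hyperbolic space it consists of the three families (\ref{curv}).

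\end{document}
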